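# Exact thresholds for level crossings of Rydberg-dressed Bose-Einstein condensates in tilted triple wells and long chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the mean-field ground state of a Rydberg-dressed Bose-Einstein condensate (BEC) can be carried adiabatically across a tilted chain of wells. Let $W$, $U$ and $V$ be the onsite, nearest-neighbor and next-nearest-neighbor interactions, and $J$ the hopping rate. In a triple well, we prove that the lowest branch has no level crossing if $V<W$, however large $U$ is. It always has one if $V>W$ and $U-W>2\sqrt2J$, and this constant is optimal. For $U-W\le J$ we find the phase boundary in closed form. In a chain of $L$ wells covered by the soft core, we prove a sharp transition at $U-W\simeq4\pi J/\sqrt L$ for large $L$. Below it the ground state is unique at every tilt, and slow sweeps are adiabatic. Above it no sweep can follow the ground state.

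## I. Introduction

Interactions can change the response of a BEC to a slowly varying bias. In a double well, the Gross-Pitaevskii (GP) eigenspectrum acquires a loop above a critical interaction, which is known exactly, and adiabatic Landau-Zener transfer then fails [1]. Similar structures have been found in three-level systems with onsite interactions [2].

Rydberg dressing adds a soft-core interaction that extends over several wells [3]. McCormack, Nath and Li [4] showed numerically that it produces loops and crossings in the lowest branches of a tilted triple well. For $W=0$ and $U=2V$, they found no loop at $U=J$ and a loop at $U=3J$, and they proposed studying longer chains. Subsequent work has concentrated on chaos and complexity [5]. To our knowledge, no exact criterion for these crossings is available for three or more wells with soft-core interactions.

In a long chain, a self-bound condensate is pinned by the Peierls-Nabarro barrier [6]. Jenkinson and Weinstein proved that this barrier is at most exponentially small in the soliton width [7]. Its exponent is known from upper bounds on separatrix splitting [8], and from asymptotics and computation [9]. Molina, Vicencio and Kivshar described how pinning competes with the repulsion from the edge of an untilted array [10].

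In this work we prove criteria for crossings that cover all tilts at once. For the triple well, we show that the sign of $V-W$ decides whether strong interactions cause a crossing. For long chains, we obtain the asymptotically exact threshold, which tends to zero with increasing length.

Section II sets up the model. Section III gives the results and the triple-well proofs, and Sec. IV concludes. The long-chain threshold is proved in the appendices.

## II. Model and Method

### A. Mean-field Hamiltonian

We use the model of Ref. [4] with $L$ wells and set $J=1$. For $n_j=|c_j|^2$ and $\sum_jn_j=1$, the energy per atom is

$$E=-\sum_{j=1}^{L-1}(c_j^*c_{j+1}+\mathrm{c.c.})+\sum_j\Gamma_jn_j+\frac12\sum_{i,j}U_{ij}n_in_j ,\tag{1}$$

and $i\dot c_j=\partial E/\partial c_j^*$. The tilt is $\Gamma_j=-[j-(L+1)/2]\gamma$.

For $N$ atoms, $U_{ij}=N\Lambda_{ij}$ when $i\ne j$, where $\Lambda_{ij}=C_6/(|i-j|^6d^6+R^6)$. The onsite term $U_{jj}=W=N(\Lambda_{11}+g_s)$ includes the s-wave coupling $g_s$. We write $U=U_{12}$ and $V=U_{13}$. By normalization, only the differences $U_{ij}-W$ matter, and we put $\tilde U=U-W$ and $\tilde V=V-W$.

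### B. Lowest branch of the adiabatic eigenspectrum

A ground state minimizes $E$. Up to a global phase it is strictly positive. The phase Hessian at a positive state is positive definite, so only the amplitudes need to be examined.

We call the lowest branch **regular** if, for every $\gamma$, the ground state is unique and is a nondegenerate minimum.

We say that it has a **crossing** if some continuous function of the populations skips a value: no ground state at any tilt takes that value, but ground states lie on both sides of it. The tilts belonging to the two sides form closed sets that cover $\mathbb R$. Hence two distinct ground states coexist at some tilt.

At fixed $L$, both properties survive small changes of the interactions. This follows from compactness and the implicit function theorem for bounded $\gamma$, and from perturbation theory for large $|\gamma|$.

We use two elementary uniqueness arguments.

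*Counting.* Consider a region of positive states and a connected set of parameters. Suppose that all stationary states in the region are nondegenerate and that none lies on its boundary. Then their number is constant, by the implicit function theorem.

*Gradient flow.* The normalized gradient flow preserves positivity and lowers $E$. Suppose that all positive stationary states below some energy are nondegenerate minima. Their basins are open and disjoint. Two minima joined by a path of nonnegative states below that energy therefore coincide.

## III. Results and Discussion

### A. Landau-Zener transfer

**Proposition.** Start in the ground state and sweep $\gamma=\alpha t$ over a fixed finite interval. If the branch is regular, the state stays within $O(\alpha)$ of the ground state. If there is a crossing and the interval is large enough, then at some time the state is at least a distance $d_0>0$ from every ground state, with $d_0$ independent of $\alpha$.

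*Proof.* The first statement is the usual nonlinear adiabatic theorem [11], whose proof here is short. Let $z$ denote the populations and relative phases, and let $z_*(\gamma)$ be the ground state. Then $y=z-z_*$ evolves under the Hamiltonian $E(z_*+y)-E(z_*)+\alpha l_\gamma(y)$, with $l_\gamma$ linear.

This Hamiltonian has a nondegenerate minimum at $y=O(\alpha)$. The excess $\mathcal K$ above that minimum satisfies $|\dot{\mathcal K}|=\alpha|\partial_\gamma\mathcal K|\le C\alpha(\mathcal K+\alpha^2)$. Gronwall's inequality gives $\mathcal K=O(\alpha^2)$ throughout the sweep.

For the second statement, compactness keeps the ground states a positive distance from the level set of the skipped value. A continuous trajectory that follows them from one side to the other must meet this level set. ∎

### B. Level crossings in the triple well

**Theorem 1.** Let $L=3$.

**(I)** If $\tilde V<0$, the lowest branch is regular for every $\tilde U$.

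**(II)** If $\tilde V>0$ and $\tilde U>2\sqrt2$, it has a crossing. The constant $2\sqrt2$ cannot be lowered.

**(III)** If $\tilde U\le1$, it is regular for $\tilde V<V_c$ and has a crossing for $\tilde V>V_c$. The boundary is

$$V_c=\frac{1+2a^2}{2a^3},\qquad \tilde U=\frac{(1+2a^2)(1-4a^2)}{2a(1-2a^2)},\qquad 0<a<\frac1{\sqrt2}.\tag{2}$$

**(IV)** For $W=0$ and $U=2V\ge0$, it is regular for $U\le2$ and has a crossing for $U\ge5/2$.

Equation (2) gives $V_c\le6$ when $\tilde U\le0$. Thus, if $V\ne W$ and all interactions are scaled up together, a crossing occurs at strong coupling **if and only if $V>W$**. Repulsive dressing with $g_s\ge0$ always has $V<W$, so it gives no crossing at any strength or radius. For $C_6>0$, crossings require an attractive s-wave coupling.

To prove the theorem, define for a positive state

$$a=\frac{c_1}{c_2},\quad b=\frac{c_3}{c_2},\quad \sigma=a+b,\quad p=ab,\quad q=a^2+b^2,\quad (u,v)=\frac{(\tilde U,\tilde V)}{1+q}.$$

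Up to a constant,

$$E=-2\sqrt{n_2}(\sqrt{n_1}+\sqrt{n_3})+\gamma(n_1-n_3)+\tilde Un_2(1-n_2)+\tilde Vn_1n_3 .$$

Eliminating the chemical potential from the stationary GP equations gives

$$2u(1-q)=\sigma(1/p-2)-vq,\tag{3}$$

$$2\gamma=(b-a)(1/p-v\sigma).\tag{4}$$

For population changes $\delta_1,\delta_3$ with $t=\delta_1+\delta_3$, the Hessian multiplied by $2n_2$ is

$$M=\frac{(\delta_1+a^2t)^2}{a^3}+\frac{(\delta_3+b^2t)^2}{b^3}-4ut^2+4v\delta_1\delta_3 .\tag{5}$$

By the Cauchy-Schwarz inequality, its first two terms sum to at least $t^2(1+q)^2/(a^3+b^3)$. Its determinant is $D/p^3$, where

$$D=(1+q)^2-4u(a^3+b^3)-4vp^2[\sigma(1+p)+(v-4u)p].\tag{6}$$

Exchanging the outer wells shows that ground states satisfy $\gamma(n_1-n_3)\le0$. We also use the *reflection* $n_2\to1-n_2$ at fixed $n_1/n_3$, which preserves the hopping and $\tilde U$ terms.

#### Case I: $\tilde V<0$

If $n_2>1/2$, the reflection lowers the energy. Equation (3) excludes $q=1$, since $p\le q/2$. Ground states therefore have $q>1$.

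Consider any stationary state with $q>1$. Substituting Eq. (3) into Eq. (5), the terms containing $v$ become

$$2|v|\left[\frac{qt^2}{q-1}-2\delta_1\delta_3\right],$$

which is positive definite. The remaining terms are positive definite provided that

$$(1+q)^2(q-1)>2\sigma(a^3+b^3)(2-1/p).\tag{7}$$

Write $p=zq/2$ with $0<z\le1$. The right side equals $2q(1+z)(2-z)(q-1/z)$.

For $q\ge2$, this is less than $\frac92q(q-1)\le(1+q)^2(q-1)$. For $1<q\le2$, we have $q-1/z\le z(q-1)$ and $z(1+z)(2-z)\le2$, so it is at most $4q(q-1)$. Equation (7) holds in both cases.

All stationary states with $q>1$ are thus nondegenerate minima. At $\tilde U=\tilde V<0$ the energy is strictly convex in the populations, and there is exactly one such state. Counting completes the proof.

#### Case II: $\tilde V>0$ and $\tilde U>2\sqrt2$

At $\gamma=0$, the reflection shows that ground states have $n_2\ge1/2$. At large $|\gamma|$ they have $n_2<1/2$. We show that the value $n_2=1/2$ is skipped.

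At $q=1$ we have $\sigma^2=1+2p$, and Eq. (3) gives

$$\tilde V=2\sigma(1-2p)/p,\tag{8}$$

which decreases with $p$. Choose $\delta_1=a^2+e$ and $\delta_3=b^2-e$. Then

$$M+2\tilde U=4\sigma^3(1-p)+\frac{8(b-a)(1-2p^2)}{p}\,e+\frac{\sigma(1-p-4p^2+8p^3)}{p^3}\,e^2 .\tag{9}$$

Take $e=-4(b-a)p^2/\sigma$. Since $p\le1/2$, we have $1-2p^2\ge1-p$ and $8p^3\le4p^2$. Using $(b-a)^2=1-2p$, we obtain

$$M+2\tilde U\le\frac{4(1-p)(1+12p^2)}{\sigma}\le4\sigma\le4\sqrt2.\tag{10}$$

The second inequality is equivalent to $4p(1-p)\le1$. Hence $M<0$ whenever $\tilde U>2\sigma$, and the state is not a minimum.

For optimality, take $\tilde V=0$ and $\tilde U<2\sqrt2$. When $\gamma\ne0$, the argument of Case I still applies, with counting started at $\tilde U=0$. Indeed, $q=1$ would force $a=b$ and hence $\gamma=0$.

When $\gamma=0$, ground states have $a=b$ and $E=-2\sqrt2x+\tilde Ux^2$, where $x=\sqrt{n_2(1-n_2)}\le1/2$. The unique minimum is at $x=1/2$, where $D=4-\sqrt2\tilde U>0$. The branch is therefore regular, and it remains so for small $\tilde V>0$.

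#### Case III: $\tilde U\le1$

By Case I we may take $\tilde V\ge0$. At $v=0$ the form $M$ is positive definite, because $(1+q)^3\ge8q^{3/2}>8(a^3+b^3)$. At $v=1/(p\sigma)$, Eq. (6) factorizes:

$$D=(b-a)^2\left[(\sigma+1/\sigma)^2-\frac{4u(\sigma^2+p)}{\sigma}\right].$$

The bracket is positive, since

$$\frac{4u(\sigma^2+p)}{\sigma}\le\frac{5\sigma}{1+\sigma^2/2}\le\frac5{\sqrt2}<4 .$$

As $D$ is concave in $v$, the form $M$ is positive definite for $0\le v<1/(p\sigma)$. It is also positive definite at the endpoint if $a\ne b$.

For $\gamma>0$, Eq. (4) excludes $a=b$, and states with $b>a$ have $v<1/(p\sigma)$. Counting in the region $b>a$, starting from the linear problem, gives a unique nondegenerate ground state. The case $\gamma<0$ follows by symmetry.

At $\gamma=0$, asymmetric stationary states have $v=1/(p\sigma)$, so they are nondegenerate minima. The energy is strictly convex on the line $n_1=n_3$, so there is exactly one symmetric stationary state. Its Hessian in the antisymmetric direction has the sign of $1-2va^3$.

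If this sign is positive, all positive stationary states are nondegenerate minima, and the gradient flow gives uniqueness. If it is negative, the value $n_1-n_3=0$ is skipped.

Setting $2va^3=1$ in Eq. (3) gives the two relations in Eq. (2). Solutions with $a>1/\sqrt2$ have $\tilde U>2\sqrt2$ and are excluded. On $(0,1/\sqrt2)$, the expression for $\tilde U$ decreases from $+\infty$ to $-\infty$, so $V_c$ is unique.

The sign is positive at $\tilde V=0$. It is negative for large $\tilde V$, because otherwise $a\to0$ and Eq. (3) would force $\tilde U\to\infty$.

#### Case IV: $W=0$ and $U=2V$

By Eq. (8), the condition $U>2\sigma$ in Case II is equivalent to $p<2/5$. If $U\ge5/2$, the only other possibility is $0.4\le p<0.41$. Minimizing Eq. (9) over $e$ on this interval gives

$$M+2U=4\sigma^3(1-p)-\frac{16p(1-2p)(1-2p^2)^2}{\sigma(1-p-4p^2+8p^3)}<5.80-0.81<5 .$$

Here the first term is largest at $p=0.4$. In the fraction, the numerator exceeds $0.52$ and the denominator is below $1.35\times0.472$. Thus $M<0$, and there is a crossing.

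Now let $U\le2$. Equation (3) becomes $\sigma(2-1/p)=v(3q-4)$. Since $v\le1/(1+q)$ and $3q-4<\sqrt q(1+q)$, it follows that $p<1$.

At fixed $a,b$, the form $M$ is affine in $U$ and positive definite at $U=0$. It therefore suffices to treat $U=2$ with $p<1$. Using $a^3+b^3\le q^{3/2}(1-p^2/q^2)$ and $\sigma\le1+\sigma^2/4$, we find

$$(1+q)D\ge(1+q)^3-8q^{3/2}(1-p^2/q^2)-4p^2B,\qquad B=\frac{(q+2p+4)(1+p)}4-\frac{7p}{1+q}.$$

The function $B$ increases with $q$, and $B\le5/3$ at $q=2$. For $q\le2$, the inequality $8q^{3/2}\le(1+q)^3$ gives

$$(1+q)D\ge p^2\left[\frac{(1+q)^3}{q^2}-\frac{20}3\right]>0,$$

because $(1+q)^3/q^2\ge27/4$.

For $q\ge2$, we have $(1+q)D\ge p^2[f(q)-4B]$ with $f=(1+q)^3-8q^{3/2}+8q^{-1/2}$. This is positive because $f(2)>10$, $f'>8$ and $4\partial_qB<6$.

Finally, at $\delta_1=-\delta_3=1$ we have $M\ge2p^{-3/2}-4/(1+2p)>0$. Hence $M$ is positive definite, and counting from $U=0$ completes the proof. ∎

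### C. Level crossings in longer chains

**Theorem 2.**

**(I)** For any $L\ge2$ and any interaction profile, the lowest branch has a crossing if $\min_{i\ne j}U_{ij}-W>8$.

**(II)** Let the soft core cover the chain, so that $U_{ij}=U$ for all $i\ne j$. For every $\epsilon>0$ there is an $L_0$ such that, for all $L\ge L_0$, the lowest branch

$$\text{is regular if }\ U-W\le\frac{4\pi-\epsilon}{\sqrt L},\qquad\text{and has a crossing if }\ U-W\ge\frac{4\pi+\epsilon}{\sqrt L}.\tag{11}$$

Part I shows that, for the choice $W=0$ of Ref. [4], strong repulsive dressing causes a crossing at every chain length and radius. For given $L$ and $U$, the conclusions of Part II persist at sufficiently large finite $R$, by Sec. II B.

*Proof of Part I.* Let $\nu=\min_{i\ne j}U_{ij}-W$, and drop the constant $W/2$ from $E$. If $n_1=1/2$, then $\sum_jn_j^2\le1/2$, so $E\ge-2+\nu/4+\min_j\Gamma_j$. Placing all atoms in the lowest well gives $E=\min_j\Gamma_j$. Thus $n_1=1/2$ is skipped when $\nu>8$. ∎

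The constant in Eq. (11) has a simple heuristic explanation. The condensate forms a soliton of inverse width $h=(U-W)/4$. At the center of the chain, the walls confine it with a curvature of order $e^{-hL}$, while the lattice corrugates its energy by about $e^{-\pi^2/h}$. The two balance at $h^2L=\pi^2$.

The proof must also exclude crossings at every other position and width of the condensate. Appendix A does this in the continuum limit, and Appendices B and C prove the two halves of Eq. (11).

## IV. Conclusion

We have obtained rigorous criteria for the level crossings found numerically in Ref. [4]. In the triple well they require $V>W$, and we have determined the phase diagram except in the strip $\tilde V>0$, $1<\tilde U\le2\sqrt2$ and on its boundary curves. On the line studied in Ref. [4], crossings first appear between $U=2J$ and $U=2.5J$. In long chains inside the soft core, adiabatic following fails at $U-W\simeq4\pi J/\sqrt L$, so strong interactions are not needed.

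These are mean-field results. The exact boundary inside the strip, the finite-$L$ corrections to Eq. (11), and the final populations after a crossing remain to be determined.

## Appendix A: Absence of crossings in the continuum limit

In the appendices, $U$ stands for $U-W$ and the lowercase letters of Sec. III B are reassigned. The interaction energy is $\frac U2(1-\sum_jn_j^2)$. For $U\le0$ the energy is strictly convex in the populations and the branch is regular, so we take $U>0$.

Put $c_j=\sqrt h\,u(jh)$ and $\ell=(L+1)h$. Up to a constant, $E/h^2$ equals

$$\mathcal E(u)=\|\nabla_hu\|^2-\frac\beta2\|u\|_4^4+g\langle u,xu\rangle,\qquad \beta=\frac Uh,\quad g=-\frac\gamma{h^3}.$$

Here $\|u\|=1$, $u(0)=u(\ell)=0$, and lattice sums carry the weight $h$. When taking limits, we identify lattice functions with their piecewise linear interpolants.

We use three standard facts about the untilted problem.

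- On $\mathbb R$ with $\beta=4$, nonnegative minimizing sequences converge in $H^1$, after translation, to $Q=\operatorname{sech}(x)/\sqrt2$. This function solves $Q-Q''=4Q^3$ [12].
- The operator $\mathcal L_Q=1-\partial^2-12Q^2$ has kernel spanned by $Q'$ and is nonnegative on $Q^\perp$ [13]. It is therefore coercive on $\{Q,Q'\}^\perp$, and on odd functions orthogonal to $xQ$. Coercivity passes to fine lattices by weak limits.
- On $\mathbb Z$, for every $U>0$, the infimum is negative and attained, and minimizing sequences are compact up to translation [14].

**Lemma.** Consider the continuum functional on $(0,\ell)$ with $\beta,g\ge0$, where $\ell<\infty$ or $g>0$. Its positive minimizer $\phi$ is unique and nondegenerate.

*Proof.* We use the enclosed mass as a coordinate, a device employed by Benguria and Loss for Lieb-Thirring inequalities [15]. For positive normalized $f$, let $m=\int_0^xf^2$ and $\varrho_f(m)=f^2$. Then

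$$\mathcal E(f)=\int_0^1\left[\frac{\varrho_f'^2}4-\frac\beta2\varrho_f+\frac{g(1-m)}{\varrho_f}\right]dm,\qquad\int_0^1\frac{dm}{\varrho_f}\le\ell ,$$

with $\varrho_f(0)=\varrho_f(1)=0$. The attraction is now linear, and the other terms and the constraint are convex.

The average $(\varrho_f+\varrho_\phi)/2$ therefore defines an admissible state, extended by zero if necessary. Its energy is at least $\mathcal E(\phi)$, which gives

$$\mathcal E(f)-\mathcal E(\phi)\ge\tfrac18\|\varrho_f'-\varrho_\phi'\|^2\ge\tfrac12|\varrho_f(m)-\varrho_\phi(m)|^2\tag{A1}$$

for every $m$. This proves uniqueness.

By approximation, Eq. (A1) applies to $f=|\phi+tv|/\|\phi+tv\|$ with $v\perp\phi$. At $t=0$,

$$\partial_t\varrho_f=2\phi^2(\mu/\phi^2)',\qquad\mu=\int_0^x\phi v .$$

If the Hessian vanishes on $v$, this derivative vanishes by Eq. (A1). Then $v$ is a multiple of $\phi'$. Since $v(0)=0$ and $\phi'(0)\ne0$, we get $v=0$. ∎

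## Appendix B: Regularity below the threshold

Suppose that regularity fails along a sequence with $L\to\infty$ and $U\le(4\pi-\epsilon)/\sqrt L$. By symmetry take $g\ge0$. Choose

$$h=\max\{1/(L+1),\,U/4,\,|\gamma|^{1/3}\}.$$

We pass to subsequences freely, and call states *almost minimizing* if their energy exceeds the minimum by $o(1)$. By the gradient-flow argument, two statements give a contradiction:

1. Any two ground states are joined by a path of nonnegative almost minimizing states.
2. Positive almost minimizing stationary states are nondegenerate minima.

If $h$ is bounded below, so is $|\gamma|$. The linear Hamiltonian then has a gap bounded below: it either converges to a half-line operator with compact resolvent and simple lowest eigenvalue, or its gap diverges. Since $U\to0$, both statements follow by perturbation theory in unscaled units.

If $h\to0$ and either $\ell$ is bounded or $g$ is bounded below, confinement gives compactness. Almost minimizers converge to the state $\phi$ of the Lemma, and normalized straight segments give statement 1. Normalized directions with nonpositive Hessian would converge to such a direction at $\phi$, which the Lemma excludes. This gives statement 2.

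In the remaining case,

$$\beta=4,\qquad h\to0,\qquad g\to0,\qquad\ell\to\infty,\qquad h\ell\le\pi^2-\epsilon'$$

for some $\epsilon'>0$. Almost minimizers approach $Q(x-\xi_0)$ in $H^1$, with $\xi_0\to\infty$, $\ell-\xi_0\to\infty$ and $g\langle u,xu\rangle\to0$. In particular $g\xi_0\to0$. Sliding a truncated copy of $Q$ between two such positions gives statement 1.

For statement 2, write the stationary equation and Hessian as

$$[\omega+g(x-\xi_0)-\Delta_h]u=4u^3,\qquad\mathcal L=\omega+g(x-\xi_0)-\Delta_h-12u^2 .$$

Pairing the equation with $u$ gives $\omega\to1$. We must show that $\mathcal L>0$ on $u^\perp$.

### 1. A translatable profile

Fix $\lambda<\pi/2$ and $K<2\pi$ with $\lambda K>\pi^2-\epsilon'$. Let $X$ be the Banach algebra of even real functions on $\mathbb R$ with norm $\|(1+|k|)e^{\lambda|k|}\hat f\|_2$. It contains $Q$.

Let $\Pi$ project onto $|k|\le K/h$. There the symbol $4h^{-2}\sin^2(hk/2)$ of $-\Delta_h$ is at least $c_Kk^2$. Hence $\Pi(\omega-\Delta_h)^{-1}\to(1-\partial^2)^{-1}$ in operator norm.

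The operator $1-12(1-\partial^2)^{-1}Q^2$ is a compact perturbation of the identity on $X$. It is injective because $Q'$ is odd, so it is invertible. The implicit function theorem gives a solution of $\Phi=4\Pi(\omega-\Delta_h)^{-1}\Phi^3$ with $\Phi\to Q$ in $X$. Thus

$$(\omega-\Delta_h)\Phi=4\Phi^3+r,\qquad\|r\|_{H^2}\le C\rho,\qquad\rho=h^{-1}e^{-\lambda K/h}.$$

For $\xi=\xi_0+o(1)$, to be fixed below, set $y=x-\xi$. Sample $\phi=\Phi(y)$ and $\tau=\Phi'(y)$ on $x\in h\mathbb Z$. Outside a fixed core, the total potentials in the equations for $u$, $\phi$ and $\tau$ exceed $0.9$. Comparison with the positive kernel of $(0.9-\Delta_h)^{-1}$ gives

$$|u|\le Ce^{-3|y|/4},\qquad|\phi|+|\tau|\le Ce^{-3|y|/4}+z,\qquad\|z\|_2+\|z\|_\infty\le C\rho .\tag{B1}$$

### 2. The walls

Define $\kappa$ by $4h^{-2}\sinh^2(\kappa h/2)=\omega$, so that $\kappa\to1$. Put

$$\theta_0=e^{-\kappa\xi},\qquad\theta_1=e^{-\kappa(\ell-\xi)},\qquad\theta^2=\theta_0^2+\theta_1^2 .$$

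Since $\theta^2\ge e^{-\kappa\ell}$, our choice of $\lambda K$ gives $\rho\le h^4\theta^2$ for small $h$. This is where the threshold condition enters.

The Green function of $\omega-\Delta_h$ is $G=he^{-\kappa|y|}/(2\sinh\kappa h)$. We have $\phi=G*(4\phi^3+r)$ and $\tau=G*(12\phi^2\tau+r')$. Dominated convergence and $\int4Q^3e^{\pm y}dy=2\sqrt2$ give

$$\phi(0),\ \tau(0)=(\sqrt2+o(1))\theta_0+O(\rho),\qquad\phi(\ell),\ -\tau(\ell)=(\sqrt2+o(1))\theta_1+O(\rho).$$

Let $Bf$ solve $(\omega-\Delta_h)Bf=0$ in the chain, with the boundary values of $f$. It is a combination of $\sinh\kappa x$ and $\sinh\kappa(\ell-x)$, so

$$|B\phi|+|B\tau|\le C\min\{\theta^2e^{\kappa|y|},e^{-\kappa|y|}\}+C\rho .\tag{B2}$$

If $\theta_i^2/\theta^2\to p_i$, then $p_0+p_1=1$ and, locally uniformly,

$$B\phi/\theta^2\to\chi=\sqrt2(p_0e^{-y}+p_1e^y),\qquad B\tau/\theta^2\to-\chi' .$$

### 3. The remainder

Set $w=u-\phi+B\phi$, which vanishes at both walls. By the intermediate value theorem, we can choose $\xi$ so that $\langle w,Q'(x-\xi_0)\rangle=0$. Then

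$$(\omega-\Delta_h)w=4(u^2+u\phi+\phi^2)(w-B\phi)-g(x-\xi_0)u-r .$$

Let $s=\|w\|_\infty+g+\theta^2$. By Eqs. (B1) and (B2), the right side divided by $s$ is bounded by $Ce^{-|y|/4}+o(1)$. The Green function gives the same bound for $w/s$, and its second differences are bounded. Hence $w/s$ converges uniformly to a decaying function $w_*\perp Q'$.

If $\theta^2/s\to0$, the limit equation is $\mathcal L_Qw_*=-\bar gyQ$, where $\bar g=\lim g/s$. Pairing with $Q'$ gives $\bar g=0$, and then $w_*=0$. This contradicts the definition of $s$.

Therefore $\|w\|_\infty+g=O(\theta^2)$. Normalizing by $\theta^2$ instead, we obtain limits satisfying

$$\mathcal L_Qw_*=-12Q^2\chi-\bar gyQ .\tag{B3}$$

### 4. The soft mode

Let $T=\tau-B\tau$, so that $T\to Q'$ in $L^2$. Directly,

$$\mathcal LT=-12(u+\phi)(w-B\phi)\tau+12u^2B\tau+g(x-\xi_0)T+r' .$$

By the preceding bounds, $\mathcal LT/\theta^2$ converges in $L^2$ to

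$$-24QQ'(w_*-\chi)-12Q^2\chi'+\bar gyQ' .$$

Pair this with $Q'$, and use $24QQ'^2=\mathcal L_QQ''$ together with Eq. (B3). The terms containing $\bar g$ vanish by parity. Since $\chi''=\chi$,

$$\frac{\langle T,\mathcal LT\rangle}{\theta^2}\to\langle(4Q^3)'',\chi\rangle-\langle(4Q^3)',\chi'\rangle=2\langle4Q^3,\chi\rangle=8 .\tag{B4}$$

Next we estimate $\langle T,u\rangle$. Poisson summation and $|\widehat{\Phi^2}(k)|\le Ce^{-\lambda|k|}$ show that the sum of $h\phi\tau$ over all of $h\mathbb Z$ is $O(\rho)$. The part outside the chain is $O(\theta^{4/3})$ by Eq. (B1).

The minimum in Eq. (B2) is at most $\theta^{3/2}e^{\kappa|y|/2}$. The terms containing $B\phi$, $B\tau$ or $w$ thus contribute $O(\theta^{3/2})$. Hence $\langle T,u\rangle=o(\theta)$.

Put $\tilde T=T-\langle T,u\rangle u$. Since $\mathcal Lu=-8u^3$ is bounded in norm,

$$\langle\tilde T,\mathcal L\tilde T\rangle=(8+o(1))\theta^2,\qquad\|\mathcal L\tilde T\|=o(\theta).$$

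On $\{u,T\}^\perp$ we have $\mathcal L\ge c>0$, by the coercivity of $\mathcal L_Q$ and the bound $g(x-\xi_0)\ge-o(1)$. Any $v\perp u$ has the form $t\tilde T+v_\perp$ with $v_\perp\in\{u,T\}^\perp$, and

$$\langle v,\mathcal Lv\rangle\ge(8+o(1))\theta^2t^2-o(\theta)|t|\,\|v_\perp\|+c\|v_\perp\|^2 .$$

This is positive for $v\ne0$, which proves statement 2. ∎

## Appendix C: Crossing above the threshold

Take $h=U/4$, so that $\beta=4$ and $h\ell\ge\pi^2+\epsilon'$. Let $x_b$ be a bond midpoint nearest the center of the chain. We show that the mean position $\langle u,xu\rangle$ skips $x_b$.

Suppose instead that, along a sequence with $L\to\infty$, a ground state $u$ has mean position $x_b$. Write $\mathcal E_0$ for the untilted energy and $e_h$ for its minimum on the infinite lattice. We first treat $h\to0$.

### 1. Reduction to a bond-symmetric state

Infinite-lattice minimizers approach $Q$. By comparison, they decay as $C_\eta e^{-(1-\eta)|y|}$ for any fixed $\eta>0$.

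Truncate and normalize two lattice translates of such a minimizer, centered about a distance 2 on either side of $x_b$. Truncating a critical point has quadratic cost, so both trial states have

$$\mathcal E_0\le e_h+\delta,\qquad\delta=Ch^{-2}e^{-(1-\eta)\ell}.$$

For small $\eta$, we have $\delta\ell\to0$ and $\delta\le e^{-(\pi^2+\epsilon'')/h}$ with $\epsilon''>0$. Comparing $u$ with the downhill trial state gives

$$\mathcal E_0(u)-e_h+|g|\le\delta .\tag{C1}$$

Thus $u$ approaches a translate of $Q$ and decays exponentially, uniformly along the sequence. The translate is therefore centered at $x_b+o(1)$.

Put $y=x-x_b$ and extend $u$ by zero. Split it into even and odd parts $u_e+u_o$. The condition on the mean position says that $\langle yu_e,u_o\rangle=0$. For $\psi=u_e/\|u_e\|$, expansion gives

$$\mathcal E_0(u)-\mathcal E_0(\psi)=\langle u_o,(1-\Delta_h-12u_e^2)u_o\rangle+o(\|u_o\|^2)\ge0,$$

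by coercivity on odd functions orthogonal to $yQ$. Hence $\psi$ is bond-symmetric and $\mathcal E_0(\psi)\le e_h+\delta$.

### 2. The energy cost of bond symmetry

The transform $P(k)=h\sum_y\psi(y)e^{-iky}$ is real and even. It is uniformly bounded and Lipschitz, and it converges locally uniformly to $\hat Q=(\pi/\sqrt2)\operatorname{sech}(\pi k/2)$.

As in Fourier rearrangement arguments [16], we compare $\psi$ with the site-centered function $f$ whose transform is $F=|P|$. The two have the same norm and kinetic energy.

Their quartic terms are integrals over $k_i\in[-\pi/h,\pi/h]$ with $\sum_{i=1}^4k_i=2\pi n/h$. The integrand is $(-1)^n\prod_iP(k_i)$ for $\psi$ and $\prod_iF(k_i)$ for $f$. Keeping only $n=1$ in the nonnegative difference, we get

$$\delta\ge\mathcal E_0(\psi)-\mathcal E_0(f)\ge\frac2{(2\pi)^3}\int_{\sum k_i=2\pi/h}\Big[\prod_iF(k_i)+\prod_iP(k_i)\Big].\tag{C2}$$

In particular, $f$ is within $\delta$ of the minimum. The Hessian on the unit sphere is $O(h^{-2})$, so the gradient at $f$ has norm $O(h^{-1}\sqrt\delta)$. In Fourier variables,

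$$[\omega+4h^{-2}\sin^2(hk/2)]F=\pi^{-2}F*F*F+Z,\tag{C3}$$

with periodic convolution, $\omega\to1$ and $\|Z\|_2\le Ch^{-1}\sqrt\delta$. The function $Z$ has Lipschitz constant $O(h^{-2})$. Interpolation therefore gives $\|Z\|_\infty\le Ch^{-2}\delta^{1/3}$.

Fix $\lambda\in(\pi/2,2\pi/3)$ with $2\pi\lambda<\pi^2+\epsilon''$. We claim that, for a fixed large $k_0$ and small $h$,

$$F(k)\ge8\pi e^{-\lambda k}\qquad\text{for }k_0\le k\le\frac\pi{2h}+1 .\tag{C4}$$

On $[k_0,6k_0]$ this follows from convergence to $\hat Q$, because $\lambda>\pi/2$. Suppose that it holds up to $k-2k_0$, where $k\ge6k_0$. Then

$$F*F*F(k)\ge(8\pi)^3e^{-\lambda k}\frac{(k-3k_0)^2}2\ge(8\pi)^3e^{-\lambda k}\frac{k^2}8 .$$

The bracket in Eq. (C3) is at most $2k^2$. Also $|Z|\le e^{-\lambda k}$ in this range, because $\lambda<2\pi/3$. Hence $F(k)\ge(32\pi-1)e^{-\lambda k}$, and induction proves Eq. (C4).

It follows that $P$ has constant sign on $|k-\pi/(2h)|\le1$. Restricting all four momenta in Eq. (C2) to this interval gives $\delta\ge ce^{-2\pi\lambda/h}$. This contradicts $\delta\le e^{-(\pi^2+\epsilon'')/h}$.

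### 3. Interactions bounded away from zero

Use lattice units and divide the energy by $U$, so that the hopping converges to some $J_0\ge0$. Infinite-chain minimizers now decay at a rate bounded below. The same trial states give Eq. (C1) with $\delta=O(e^{-cL})$.

After translation, $u$ converges with uniform exponential decay to an infinite-chain minimizer $u_\infty$ whose mean position is a half-integer. If $J_0=0$, every minimizer occupies a single site, which is a contradiction.

If $J_0>0$, then $F=|\hat u_\infty|$ is also the transform of a minimizer, so it solves the analog of Eq. (C3) with $Z=0$. Since $F>0$ near zero, this equation makes $F$ positive everywhere.

Equality of the two quartic terms then requires $\prod_i\hat u_\infty(k_i)>0$ whenever $\sum_ik_i\in2\pi\mathbb Z$. Setting $k_4=0$ shows that $\hat u_\infty/F$ is a continuous character of the circle, and so equals $e^{-ikn}$ for an integer $n$. Thus $u_\infty$ is symmetric about a site, again a contradiction. This completes the proof of Theorem 2. ∎
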